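\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\suchthat}{\mathrel{:}}

\title{Estranged facets and Nash equilibria\\ have the same exponential growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two facets of a polytope are \emph{estranged} if they have no vertex in common.
We study the maximum number $E(d)$ of estranged pairs of facets of a simplicial $d$-polytope with $2d$ vertices, which von Stengel conjectured to be $2^{d-1}$.
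Our main result is that $E(d)=\gamma^{d+o(d)}$, where $\gamma$ is the exponential growth rate of the maximum number of Nash equilibria of a nondegenerate $d\times d$ bimatrix game.
The two extremal problems are therefore equivalent on the exponential scale, and the conjecture fails by an exponential factor because $\gamma\geq 1+\sqrt2$.
We then construct explicit polytopes in which the number of estranged pairs is at least a large Schr\"oder number.
They give $E(d)\geq c\,(1+\sqrt2)^d d^{-3/2}$, which is within a factor $O(d)$ of the best known lower bound for Nash equilibria, and they violate the conjecture in every dimension $d\geq 14$.
\end{abstract}

\section{Introduction}

Call two facets of a polytope \emph{estranged} when their vertex sets are disjoint.
A simplicial $d$-polytope needs at least $2d$ vertices to have such a pair.
When it has exactly $2d$ vertices, an estranged pair is a partition of the vertex set into two facets.
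We write $E(d)$ for the maximum number of unordered estranged pairs over all simplicial $d$-polytopes with $2d$ vertices.
By polarity, $E(d)$ is also the maximum number of \emph{inner diagonals} of a simple $d$-polytope with $2d$ facets, that is, of pairs of vertices that lie on no common facet.

An $n\times n$ \emph{bimatrix game} is a pair $(A,B)$ of real $n\times n$ matrices.
A \emph{Nash equilibrium} is a pair $(x,y)$ of probability vectors such that $x$ maximizes $x^\top Ay$ for the given $y$, and $y$ maximizes $x^\top By$ for the given $x$.
The game is \emph{nondegenerate} if no mixed strategy has more pure best responses than the size of its support.
This holds for generic payoffs.
We write $N(n)$ for one plus the maximum number of Nash equilibria of a nondegenerate $n\times n$ game.
The extra one is the customary artificial equilibrium.

Geometrically, $N(n)$ is the maximum number of complementary pairs of vertices taken from \emph{two} simple $n$-polytopes whose facets carry the same $2n$ labels.
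The two polytopes and their labelings can be chosen independently.
The quantity $2E(n)$ is the special case in which the polytopes and the labelings coincide.
In this work we show that this restriction does not change the exponential growth rate.

\subsection{Previous work and our contributions}

\paragraph{Estranged facets.}
Every facet of the cross polytope is estranged from its opposite, so $E(d)\geq 2^{d-1}$.
In his work on bimatrix games, von Stengel proposed that nothing better is possible.

\begin{conjecture}[\cite{Vs}]\label{conj:vs}
$E(d)=2^{d-1}$ for every $d$.
\end{conjecture}

Bremner and Klee \cite{BK} made a systematic study of inner diagonals.
Burton \cite{Burton} showed that for $d>1$ a simple $d$-polytope with $2d$ facets has an even number of them.
Under Gale duality, estranged pairs become the partitions of $2d$ points in $\RR^{d-1}$ into two simplices containing the origin.
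These are the Birch partitions with two parts, studied by Hell \cite{Hell}.

Our starting point is the paper of Leroux and Rademacher \cite{LR}, who record \cref{conj:vs} as open and treat the random case.
They show that the convex hull of $2d$ Gaussian points in $\RR^d$ has $C^{d+o(d)}$ estranged pairs in expectation, where $C\approx1.7696$.

\paragraph{Nash equilibria.}
Quint and Shubik \cite{QS} conjectured that $N(n)=2^n$.
This is true for $n\leq4$ \cite{Keiding,MP} and for $n=5$ \cite{ITS1}.
Von Stengel \cite{Vs} disproved it using two dual cyclic polytopes with \emph{different} labelings, which give roughly $2.414^n$ equilibria.
The upper bound is roughly $2.598^n$, and follows from the Upper Bound Theorem \cite{McMullen,Keiding}.
Neither base has been improved since; see \cite{ITS2} for a recent account.

\paragraph{The two problems have the same growth rate.}
In \cref{thm:main} we prove that
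\[
\lim_{d\to\infty}E(d)^{1/d}=\lim_{n\to\infty}N(n)^{1/n}.
\]
One inequality is immediate.
For the other, we turn an arbitrary game into a single polytope that contains two differently scaled families of vertices.
One family imitates many copies of the first player's polytope and the other imitates as many copies of the second player's.
The two families are arranged to be complementary, and the cost in dimension is essentially that of one extra copy.

It follows that every exponential lower or upper bound for one problem holds for the other.
In particular, \cref{conj:vs} is incompatible with von Stengel's own lower bound on $N(n)$.
Separating scales in a block triangular system is a familiar device, for instance in the deformed products of Amenta and Ziegler \cite{AZ}.
The new point is that one system of equations is made triangular in two opposite directions.

\paragraph{An explicit construction.}
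The general transfer loses a factor $e^{o(d)}$.
In \cref{thm:explicit} we reduce this loss, for von Stengel's games, to a factor $O(d)$.
We show that for even $d$ the number $E(d)$ is at least the large Schr\"oder number $S_{d/2}$.

The supports that we use are a subfamily of von Stengel's equilibrium strings, which are built from the blocks $00$, $11$ and $0110$.
We realize them by a matrix of signed powers of a large parameter, in the spirit of the signed cyclic cones of Allamigeon, Gaubert and Katz \cite{AGK}.
Unlike in those cones, the order of our columns depends on the row.
This is what allows a support and its complement to occur in the same polytope.

\paragraph{What remains open.}
We do not determine the common growth rate $\gamma$, and we do not narrow the interval $1+\sqrt2\leq\gamma\leq\sqrt{27}/2$ that is known for games.
Our result shows that deciding where $\gamma$ lies in this interval is a question about the estranged facets of a single polytope.

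\subsection{Outline of the paper}
\Cref{sec:prelim} collects the facts that we need about games and reformulates estranged facets in terms of vector configurations.
\Cref{sec:main} proves that the two growth rates are equal.
\Cref{sec:explicit} gives the explicit construction.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dotsc,n\}$ and let $\ones$ be the all-ones vector.
Inequalities between vectors are componentwise.
For an $n\times 2n$ matrix $G$ and a set $C\subseteq[2n]$, let $G_C$ be the submatrix formed by the columns in $C$, and let $\overline C=[2n]\setminus C$.
We call $C$ a \emph{positive basis} of $G$ if $|C|=n$, the matrix $G_C$ is invertible, and all entries of $G_C^{-1}\ones$ are positive.

The first two propositions are the standard correspondence between games and polytopes.

\begin{proposition}\label{prop:game}
For every $n\geq1$ there are $n\times2n$ matrices $G,H$ and a family $\mathcal C$ of $N(n)$ subsets of $[2n]$ with the following property.
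Every $C\in\mathcal C$ is a positive basis of $G$, and its complement $\overline C$ is a positive basis of $H$.
\end{proposition}
\begin{proof}
Take a nondegenerate game $(A,B)$ with $N(n)-1$ Nash equilibria.
After adding a constant to all payoffs, they are positive.
Let $G=[\,B^\top\ \ I\,]$ and $H=[\,I\ \ A\,]$.
The Nash equilibria, together with the artificial one, correspond bijectively to the pairs $z,z'\in\RR^{2n}$ with disjoint supports such that $z,z'\geq0$ and $Gz=Hz'=\ones$.
By nondegeneracy, $z$ and $z'$ are vertices of their polytopes and have exactly $n$ positive entries each \cite[Lemma~3]{ITS1}.
Hence their supports are complementary positive bases, and the support of $z$ determines the pair.
\end{proof}

\begin{proposition}[{\cite[Proposition~2.1]{Vs}, \cite[Lemma~4]{ITS1}}]\label{prop:polytopes}
Let $P$ and $Q$ be simple $n$-polytopes, each with $2n$ facets labeled bijectively by $[2n]$.
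Call a vertex $x$ of $P$ and a vertex $y$ of $Q$ complementary if every label appears on a facet containing $x$ or on a facet containing $y$.
If there are exactly $m\geq1$ complementary pairs $(x,y)$, then some nondegenerate $n\times n$ game has exactly $m-1$ Nash equilibria.
\end{proposition}

\begin{proposition}[\cite{Vs,Keiding,McMullen}]\label{prop:bounds}
There are constants $c_1,c_2>0$ such that, for all $n\geq1$,
\[
c_1\frac{(1+\sqrt2)^n}{\sqrt n}\leq N(n)\leq c_2\frac{(\sqrt{27}/2)^n}{\sqrt n}.
\]
\end{proposition}

Both of our constructions take place in the Gale dual.
Let $V$ be a real matrix with $d-1$ rows and $2d$ columns, indexed by a set $I$.
A set $S\subseteq I$ of $d$ columns is a \emph{positive circuit} if the kernel of $V_S$ is a line spanned by a vector with positive entries.
Equivalently, the $d$ maximal minors of $V_S$, taken in order, are nonzero and alternate in sign.
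This property is preserved by small perturbations of $V$ and by multiplying rows and columns by positive numbers.

\begin{lemma}\label{lem:gale}
Let $d\geq2$ and let $V$ be a $(d-1)\times2d$ matrix.
If there are $m$ unordered partitions of the columns of $V$ into two positive circuits, then $E(d)\geq m$.
\end{lemma}
\begin{proof}
We may assume that $m\geq1$.
After a small perturbation, which keeps all positive circuits, any $d-1$ columns are linearly independent.
Let
\[
K=\Bigl\{x\in\RR^I\suchthat x\geq0,\ Vx=0,\ \sum_{i\in I}x_i=1\Bigr\}.
\]
Adding the kernel vectors of two complementary positive circuits and rescaling gives a point of $K$ with all entries positive.
Since $\ker V$ has dimension $d+1$, the polytope $K$ has dimension $d$.

Every point of $K$ has at least $d$ nonzero entries.
So exactly $d$ of the inequalities $x_i\geq0$ are tight at each vertex.
Hence $K$ is simple, every inequality that is tight somewhere defines a facet, and different inequalities define different facets.

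For a positive circuit $S$, exactly one point of $K$ is supported in $S$.
It is a vertex, and its tight inequalities are those indexed by $I\setminus S$.
A partition into two positive circuits therefore gives two vertices on no common facet.
Every inequality is tight at one of these two vertices, so $K$ has exactly $2d$ facets.
The polar of $K$ is thus a simplicial $d$-polytope with $2d$ vertices and at least $m$ estranged pairs.
\end{proof}

\begin{lemma}\label{lem:bipyramid}
$E(d+1)\geq2E(d)$ for all $d\geq1$.
\end{lemma}
\begin{proof}
Form the bipyramid, with apices $a$ and $b$, over a polytope that attains $E(d)$.
Each estranged pair $\{F,F'\}$ of vertex sets of facets gives the two estranged pairs $\{F\cup\{a\},F'\cup\{b\}\}$ and $\{F\cup\{b\},F'\cup\{a\}\}$.
\end{proof}

\section{Estranged facets and Nash equilibria}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
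For all integers $k\geq1$ and $d\geq2k+1$,
\begin{equation}\label{eq:sandwich}
N(k)^{\lfloor(d-1)/k\rfloor-1}\leq E(d)\leq\tfrac12N(d).
\end{equation}
Consequently, with $\gamma:=\sup_{k\geq1}N(k)^{1/k}$,
\[
\lim_{d\to\infty}E(d)^{1/d}=\lim_{n\to\infty}N(n)^{1/n}=\gamma,
\qquad\text{and}\qquad 1+\sqrt2\leq\gamma\leq\frac{\sqrt{27}}2.
\]
\end{theorem}

The main step is the following lemma, which simulates two polytopes by one.
The idea is to arrange $L$ blocks of variables in a row, so that block $j$ appears in the $j$th group of equations through $G$ and in the next group through $H$.
If the blocks grow rapidly from left to right, then only $G$ matters.
If they shrink rapidly, then only $H$ matters.
Two extra variables select between these regimes.

\begin{lemma}\label{lem:switch}
For all integers $k,L\geq1$ we have $E\bigl((L+1)k+1\bigr)\geq N(k)^L$.
\end{lemma}
\begin{proof}
Let $d=(L+1)k+1$.
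Take $G$, $H$ and $\mathcal C$ from \cref{prop:game} with $n=k$, and fix some $C_*\in\mathcal C$.
We use the following variables:
\begin{itemize}
\item vectors $x_1,\dotsc,x_L\in\RR^{2k}$;
\item a vector $x_{L+1}\in\RR^{2k}$ whose entries outside $C_*$ are fixed to zero;
\item a vector $x_0\in\RR^{2k}$ whose entries outside $\overline{C_*}$ are fixed to zero;
\item two scalars $u$ and $w$.
\end{itemize}
This is a total of $2kL+k+k+2=2d$ scalar variables.
For $\eps>0$, consider the homogeneous system
\begin{equation}\label{eq:system}
Gx_j+Hx_{j-1}-(\eps^{-j}u+\eps^{j}w)\ones=0,\qquad j=1,\dotsc,L+1.
\end{equation}
It has $(L+1)k=d-1$ scalar equations.
Let $V$ be its coefficient matrix, whose columns we identify with the variables.

Fix a sequence $(C_1,\dotsc,C_L)\in\mathcal C^L$ and put $C_0=C_{L+1}=C_*$.
Let $S$ consist of $u$ and, for $j=1,\dotsc,L+1$, the entries of $x_j$ indexed by $C_j$.
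Its complement $S'$ consists of $w$ and, for $j=0,\dotsc,L$, the entries of $x_j$ indexed by $\overline{C_j}$.
Both sets have $d$ elements.
We claim that both are positive circuits when $\eps$ is small enough.

\paragraph{The set $S$.}
A solution supported in $S$ has $w=0$ and $x_0=0$.
Substitute $x_j=\eps^{-j}\xi_j$.
Then \eqref{eq:system} becomes
\[
G\xi_j=u\ones-\eps H\xi_{j-1},\qquad j=1,\dotsc,L+1,
\]
where $\xi_0=0$ and $\xi_j$ is supported in $C_j$.
Each $G_{C_j}$ is invertible, so these equations determine $\xi_1,\dotsc,\xi_{L+1}$ in turn as linear functions of $u$.
The solutions therefore form a line.

For $u=1$, the entries of $\xi_j$ indexed by $C_j$ are polynomials in $\eps$.
At $\eps=0$ they form the vector $G_{C_j}^{-1}\ones$, whose entries are positive.
Hence they are positive for all small $\eps>0$, and $S$ is a positive circuit.

\paragraph{The set $S'$.}
A solution supported in $S'$ has $u=0$ and $x_{L+1}=0$.
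Substitute $x_j=\eps^{j+1}\eta_j$.
Then \eqref{eq:system} becomes
\[
H\eta_{j-1}=w\ones-\eps G\eta_j,\qquad j=1,\dotsc,L+1,
\]
where $\eta_{L+1}=0$ and $\eta_j$ is supported in $\overline{C_j}$.
These equations determine $\eta_L,\dotsc,\eta_0$ in turn as linear functions of $w$.
For $w=1$ and $\eps\to0$, the entries of $\eta_j$ indexed by $\overline{C_j}$ tend to those of $H_{\overline{C_j}}^{-1}\ones$, which are positive.
So $S'$ is also a positive circuit for all small $\eps>0$.

\medskip
There are finitely many sequences, so a single $\eps$ works for all of them.
The sequence can be read off from the part of $\{S,S'\}$ that contains $u$.
Thus the columns of $V$ have at least $N(k)^L$ partitions into two positive circuits, and \cref{lem:gale} completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $L=\lfloor(d-1)/k\rfloor-1$.
Then $L\geq1$ and $(L+1)k+1\leq d$.
The left inequality in \eqref{eq:sandwich} follows from \cref{lem:switch,lem:bipyramid}.

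For the right inequality, let $P$ be the polar of a polytope that attains $E(d)$.
Apply \cref{prop:polytopes} with $Q=P$ and the same labeling on both.
Each estranged pair gives two ordered complementary pairs, so $2E(d)\leq N(d)$.

Letting $d\to\infty$ in \eqref{eq:sandwich} with $k$ fixed gives $\liminf_d E(d)^{1/d}\geq N(k)^{1/k}$.
Taking the supremum over $k$ gives $\liminf_d E(d)^{1/d}\geq\gamma$.
On the other hand, $E(d)\leq N(d)\leq\gamma^d$ for every $d$.
So both limits exist and equal $\gamma$.
The bounds on $\gamma$ now follow from \cref{prop:bounds}.
\end{proof}

\section{An explicit construction}\label{sec:explicit}

A \emph{Schr\"oder path} of length $2\ell$ is a lattice path from $(0,0)$ to $(2\ell,0)$ that uses the steps $\mathsf U=(1,1)$, $\mathsf D=(1,-1)$ and $\mathsf H=(2,0)$ and never goes below the horizontal axis.
The number of such paths is the \emph{large Schr\"oder number} $S_\ell$.
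Their generating function is $\sum_{\ell\geq0}S_\ell z^\ell=(1-z-\sqrt{1-6z+z^2})/(2z)$; see \cite[Chapter~6]{Stanley}.
In particular,
\[
(S_1,\dotsc,S_7)=(2,\,6,\,22,\,90,\,394,\,1806,\,8558)
\]
and $S_\ell=\Theta\bigl((1+\sqrt2)^{2\ell}\ell^{-3/2}\bigr)$.

\begin{theorem}\label{thm:explicit}
For every even $d\geq2$ we have $E(d)\geq S_{d/2}$.
Consequently, there is a constant $c>0$ such that
\[
E(d)\geq c\,\frac{(1+\sqrt2)^d}{d^{3/2}}\qquad\text{for all }d\geq2,
\]
and $E(d)>2^{d-1}$ for all $d\geq14$.
\end{theorem}

Fix $d=2\ell$.
The columns of our matrix are indexed by the pairs $c=(k,\tau)$ with $k\in[d]$ and $\tau\in\{+1,-1\}$.
We call $k$ the \emph{site} of $c$ and $\tau$ its \emph{sign}, and we abbreviate the signs to $+$ and $-$.
For $t\in[d]$ let
\begin{equation}\label{eq:g}
g_t(k,\tau)=
\begin{cases}
3k-\tau&\text{if }k\geq2\lceil t/2\rceil,\\
3k+\tau&\text{if }k<2\lceil t/2\rceil.
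\end{cases}
\end{equation}
Thus every $g_t$ orders the columns primarily by site.
Within a site, the positive column comes first in the first case and the negative column comes first in the second.
For $M>1$ let $V$ be the $(d-1)\times2d$ matrix with entries
\begin{equation}\label{eq:matrix}
V_{\rho,(k,\tau)}=\tau\,M^{g_1(k,\tau)+\dotsb+g_\rho(k,\tau)},\qquad\rho=1,\dotsc,d-1.
\end{equation}

We first give a sufficient condition for a set of columns to be a positive circuit.

\begin{lemma}\label{lem:chain}
Let $c_1,\dotsc,c_d$ be columns whose signs $\tau_1,\dotsc,\tau_d$ alternate.
Suppose that for all $j,t\in[d]$,
\begin{equation}\label{eq:order}
g_t(c_j)<g_t(c_t)\ \text{ if }j<t,\qquad g_t(c_j)>g_t(c_t)\ \text{ if }j>t.
\end{equation}
Then $\{c_1,\dotsc,c_d\}$ is a positive circuit of $V$ for all sufficiently large $M$.
\end{lemma}
\begin{proof}
For $j\in[d]$ and $0\leq\rho\leq d$ let
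\[
h_j(\rho)=\sum_{t=1}^{\rho}\bigl(g_t(c_j)-g_t(c_t)\bigr).
\]
By \eqref{eq:order}, the $t$th summand is positive for $t<j$, zero for $t=j$, and negative for $t>j$.
So $h_j$ attains its maximum $m_j$ exactly at $\rho=j-1$ and $\rho=j$.

In the submatrix with columns $c_1,\dotsc,c_d$, divide row $\rho$ by $M^{g_1(c_1)+\dotsb+g_\rho(c_\rho)}$ and divide column $j$ by $M^{m_j}$.
The entry in position $(\rho,j)$ becomes $\tau_jM^{h_j(\rho)-m_j}$.
As $M\to\infty$, it tends to $\tau_j$ if $j\in\{\rho,\rho+1\}$ and to $0$ otherwise.

Since the signs alternate, row $\rho$ of the limit matrix expresses the equation $x_\rho=x_{\rho+1}$.
The kernel of the limit matrix is therefore spanned by $\ones$, so its columns form a positive circuit.
This property is open and is invariant under positive scalings, which proves the claim.
\end{proof}

Let $\pi$ be a Schr\"oder path of length $d$.
We say that a step \emph{covers} site $k$ if it passes over the interval $[k-1,k]$.
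We split the columns into two sets $X(\pi)$ and $Y(\pi)$ according to the following table.
\[
\begin{array}{l|c|c}
\text{step}&\text{contribution to }X(\pi)&\text{contribution to }Y(\pi)\\\hline
\mathsf U\text{ covering }k&\text{none}&(k,-),\ (k,+)\\
\mathsf D\text{ covering }k&(k,+),\ (k,-)&\text{none}\\
\mathsf H\text{ covering }k,\,k+1&(k,+),\ (k+1,-)&(k,-),\ (k+1,+)
\end{array}
\]

\begin{lemma}\label{lem:paths}
For all sufficiently large $M$, both $X(\pi)$ and $Y(\pi)$ are positive circuits of $V$.
\end{lemma}
\begin{proof}
The path has equally many $\mathsf U$ steps and $\mathsf D$ steps.
So it has $\ell$ steps other than $\mathsf U$ and $\ell$ steps other than $\mathsf D$, and both sets have $d$ elements.
List each set as $c_1,\dotsc,c_d$ by following the path and using the order shown in the table.
In each list the signs alternate and the sites are nondecreasing.
We verify \eqref{eq:order}.

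Columns at different sites satisfy \eqref{eq:order}, because $|g_t(k,\tau)-3k|=1$.
Two columns of a list share a site $k$ only if they are $c_{2s-1}$ and $c_{2s}$ for some $s$ and come from the same $\mathsf U$ or $\mathsf D$ step.
It remains to show that in this case
\begin{equation}\label{eq:pair}
g_t(c_{2s-1})<g_t(c_{2s})\qquad\text{for }t\in\{2s-1,2s\}.
\end{equation}
For both of these values of $t$ we have $2\lceil t/2\rceil=2s$.

Let $n_{\mathsf U}$, $n_{\mathsf D}$ and $n_{\mathsf H}$ count the steps of each kind up to and including the step in question.
Then $k=n_{\mathsf U}+n_{\mathsf D}+2n_{\mathsf H}$, and the height of the path after this step is $n_{\mathsf U}-n_{\mathsf D}$.

In the list for $X(\pi)$, the step is a $\mathsf D$ step and $s=n_{\mathsf D}+n_{\mathsf H}$.
Hence $k-2s=n_{\mathsf U}-n_{\mathsf D}\geq0$, and the first case of \eqref{eq:g} applies.
It gives $g_t(k,+)<g_t(k,-)$, which is \eqref{eq:pair}.

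In the list for $Y(\pi)$, the step is a $\mathsf U$ step and $s=n_{\mathsf U}+n_{\mathsf H}$.
The height after a $\mathsf U$ step is at least one, so $2s-k=n_{\mathsf U}-n_{\mathsf D}\geq1$, and the second case of \eqref{eq:g} applies.
It gives $g_t(k,-)<g_t(k,+)$, which is again \eqref{eq:pair}.

\Cref{lem:chain} now applies to both lists.
\end{proof}

\begin{proof}[Proof of \cref{thm:explicit}]
Choose $M$ so large that \cref{lem:paths} holds for all of the finitely many Schr\"oder paths of length $d$.
The first step of such a path is $\mathsf U$ or $\mathsf H$, so $(1,-)\in Y(\pi)$.
The unordered partition $\{X(\pi),Y(\pi)\}$ therefore determines $X(\pi)$.
In turn $X(\pi)$ determines $\pi$: site $k$ is covered by a step $\mathsf U$, $\mathsf H$ or $\mathsf D$ according to whether $X(\pi)$ contains $0$, $1$ or $2$ of its columns.
We obtain $S_{d/2}$ different partitions into two positive circuits, and \cref{lem:gale} gives $E(d)\geq S_{d/2}$.

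The asymptotic bound follows from the estimate for $S_\ell$, together with \cref{lem:bipyramid} when $d$ is odd.
Finally, $E(14)\geq S_7=8558>8192=2^{13}$.
By \cref{lem:bipyramid}, $E(d)\geq2^{d-14}E(14)>2^{d-1}$ for all $d\geq14$.
\end{proof}

\begin{corollary}
There is an integer $d_0$ with $6\leq d_0\leq14$ such that $E(d)=2^{d-1}$ for $d<d_0$ and $E(d)>2^{d-1}$ for $d\geq d_0$.
\end{corollary}
\begin{proof}
By \cref{lem:bipyramid}, the ratio $E(d)/2^{d-1}$ is nondecreasing, and it is at least $1$.
It exceeds $1$ for $d=14$ by \cref{thm:explicit}.
It equals $1$ for $d\leq5$, because $2E(d)\leq N(d)$ by \cref{prop:polytopes} and $N(d)=2^d$ for $d\leq 5$ \cite{Keiding,MP,ITS1}.
\end{proof}

\end{document}
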